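\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\p{\partial}
\def\O{\mathcal{O}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title{Stable Recovery of a Smooth Metric from Internal Wave Fields
  via Paraxial Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We study the recovery of a Riemannian metric from the wave fields that
  boundary sources generate in the interior of a domain, sampled in
  semi-geodesic coordinates. De Hoop, Kepley and Oksanen obtained a Lipschitz
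  stability estimate in $H^{-2}$ for this problem under an observability
  assumption. We give a short proof of their theorem, based on one explicit
  approximate solution and the energy inequality. If two metrics differ, then
  some source produces waves that are in opposite phase. The proof gives the
  estimate in $L^\infty$, uses a weaker norm on the data, and replaces
  observability by the condition that the waves have time to reach the region
  of interest.
\end{abstract}

\section{Introduction}

We consider an inverse problem with internal data for the wave equation. Let
$M \subset \R^n$, $n \ge 2$, be a smoothly bounded, compact and connected
domain, and let $g$ be a smooth Riemannian metric on $M$. Fix $T>0$ and an open
set $\Gamma \subset \p M$. For $f \in C_0^\infty((0,T)\times\Gamma)$ we write
$u^f$ for the solution of
\begin{equation}\label{wave}
  \begin{array}{rcl}
    \p_t^2 u - \Delta_g u &=& 0 \quad \text{in } (0,T)\times M,\\
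    u|_{x\in\p M} &=& f,\\
    u|_{t=0} = \p_t u|_{t=0} &=& 0.
  \end{array}
\end{equation}
The data are given by the operator $L_g : f \mapsto u^f(T,\Phi_g(\cdot))$, where
$\Phi_g$ denotes the semi-geodesic coordinates based on $\Gamma$. The problem is
to find the metric in these coordinates.

This problem arises in the Boundary Control method, see
\cite{Belishev1997,KKL}. De Hoop, Kepley and Oksanen \cite{dHKO} compute $L_g$
from boundary measurements, and their main stability theorem
\cite[Section 5]{dHKO} says that $L_g$ determines the metric in a Lipschitz
stable way. It assumes stable observability, a property known to hold under
convexity conditions \cite{LO}. Their proof expresses the metric through the
Laplacians of coordinate functions and of their products, realizes these
functions as waves by exact controllability, and then compares the minimum norm
controls for two metrics. It relies on a perturbation bound for pseudoinverses,
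the implicit function theorem in a Banach space, and a partition of unity. We
are not aware of another proof.

Our proof solves no control problem. We send a wave along the normal geodesics,
with frequency $k^2$ in time and $k\eta$ along the boundary. For large $k$ the
metric changes this wave only by a positive factor and by a phase shift that is
quadratic in $\eta$ (Lemma \ref{lem:wave}). If two metrics differ, we can scale
$\eta$ so that their phase shifts differ by $\pi$. Hence the two data operators
are a definite distance apart, however close the metrics are (Proposition
\ref{prop:gap}). The stability theorem follows, in a stronger form, because the
difference of the metrics is bounded a priori (Theorem \ref{th:main}). For
completeness we also give a direct proof of the isotropic stability theorem of
\cite{dHKO} (Theorem \ref{th:iso}).

The idea that closeness in an operator norm can force exact equality is due, in
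the setting of the hyperbolic Dirichlet-to-Neumann map, to Bao and Zhang
\cite{BZ}, and it was developed by Stefanov, Uhlmann and Vasy \cite{SUV}. They
use Gaussian beams and semiclassical analysis, respectively, to show that nearby
Dirichlet-to-Neumann maps have the same lens data. These are the closest
precedents for our argument. The difference is that we separate two waves by
their phases, in place of their wave front sets, and so we only need the normal
geodesics. A related lack of continuity of control operators with respect to the
coefficients appears in \cite{BDL}.

The waves that we use are a simple instance of the paraxial approximation, which
goes back to Leontovich and Fock \cite{LF}; see \cite{dHH} for a treatment in
boundary normal coordinates. Their modulus is the usual geometric optics factor,
as in Belishev's amplitude formula \cite{Belishev1997}, and correcting an
oscillating ansatz by an energy estimate is a standard device, see e.g.\
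\cite{RS}. No result from the works mentioned in this introduction is needed
below, apart from the textbook facts listed in Section \ref{sec:notation}.

\section{Notation and basic facts}\label{sec:notation}

\subsection{Semi-geodesic coordinates}

Let $d$ be the distance function of $g$ and $\nu$ the inward unit normal. We
write $\Phi_g(y,s)$ for the point at arc length $s$ on the geodesic with initial
data $(y,\nu)$, $y\in\Gamma$. Fix $r_0>0$. We call $g$ \emph{admissible} if
$\Gamma\times[0,r_0)$ lies in the domain of the semi-geodesic coordinates. Then
$\Phi_g$ is a diffeomorphism from $\Gamma\times[0,r_0)$ onto a relatively open
subset of $M$, and $d(\Phi_g(y,s),\Gamma)=s$. Admissibility is presupposed in
the stability theorems of \cite{dHKO}, whose hypotheses involve $\Phi_g$ on
$\Gamma\times[0,r_0)$.

By the Gauss lemma, $\Phi_g^*g = ds^2+h$, where $h=h(y,s)$ is a family of
metrics on $\Gamma$. In local coordinates on $\Gamma$ we have
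\begin{equation}\label{laplace}
  \Delta_g = \p_s^2 + \frac{\p_s J}{J}\,\p_s + \Delta_h,
  \qquad J = (\det h)^{1/2},
\end{equation}
where $\Delta_h$ acts in $y$ only. For $\eta\in\R^{n-1}$ we write
$|\eta|_h^2=h^{\alpha\beta}\eta_\alpha\eta_\beta$ and define
\begin{equation}\label{amplitude}
  \rho_g(y,s) = \left(\frac{J(y,0)}{J(y,s)}\right)^{1/2},\qquad
  \theta_g(y,s) = \frac12\int_0^s |\eta|^2_{h(y,\sigma)}\,d\sigma,\qquad
  a_g = \rho_g e^{i\theta_g}.
\end{equation}
The function $\rho_g$ is smooth and positive on $\Gamma\times[0,r_0)$, and it
depends neither on $\eta$ nor on the local coordinates.

\subsection{The wave equation and the data}

Write $\Box=\p_t^2-\Delta_g$. The solution $u^f$ is smooth and unique, and
therefore $u^{\p_t f}=\p_t u^f$. If a smooth function $w$ vanishes on
$[0,T]\times\p M$ and near $t=0$, then differentiating its energy gives
\begin{equation}\label{energy}
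  \norm{\p_t w(T)}_{L^2(M)} \le \int_0^T \norm{\Box w(t)}_{L^2(M)}\,dt,
\end{equation}
with the norms taken in the Riemannian volume. We also use finite speed of
propagation: if $\Box w=0$ and $w$ vanishes on $\p M$, then $w(t)$ is supported
within distance $|t-t_0|$ of the support of its Cauchy data at time $t_0$. See
e.g.\ \cite{KKL} for these facts.

Let $\Sigma=\Gamma\times(0,r_0)$. We fix a smooth positive measure $dy$ on
$\p M$, and use $dt\,dy$ on $(0,T)\times\Gamma$ and $dy\,ds$ on $\Sigma$. This
choice is immaterial, see Remark \ref{rem:measures}. For admissible $g$ and
$\tilde g$ we set
\[
  L_g f = u^f(T,\cdot)\circ\Phi_g, \qquad
  \norm{L_{\tilde g}-L_g}
  = \sup_{0\ne f\in C_0^\infty((0,T)\times\Gamma)}
    \frac{\norm{L_{\tilde g}f-L_g f}_{L^2(\Sigma)}}{\norm{f}_{L^2((0,T)\times\Gamma)}}.
\]
As the operators are real, allowing complex $f$ does not change the supremum.

\section{Paraxial waves in the interior}

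Let $s_0=\min(T,r_0)$, and let $V\subset\Gamma$ be a coordinate neighbourhood.
For $\chi\in C_0^\infty(V\times(0,s_0))$, $\eta\in\R^{n-1}$ and $k\ge1$, define
\[
  \chi_k(y,s)=e^{i(k\eta\cdot y-k^2s)}\chi(y,s),\qquad
  F_k(t,y)=\chi_k(y,T-t),\qquad
  f_k=\frac{\p_tF_k}{ik^2}.
\]
The sources $F_k$ and $f_k$ belong to $C_0^\infty((0,T)\times\Gamma)$ and do not
depend on the metric. Since $f_k=F_k+\O(k^{-2})$, we have
$\norm{f_k}_{L^2}\to\norm{\chi}_{L^2}$ as $k\to\infty$.

\begin{lemma}\label{lem:wave}
  If $g$ is admissible, then
  $\norm{L_gf_k-a_g\chi_k}_{L^2(\supp\chi)}\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
  For $0\le t\le T$ and $(y,s)\in V\times[0,r_0)$, let
  \[
    v=a_gX, \qquad X(t,y,s)=\chi_k(y,s+T-t).
  \]
  There is $b<s_0$ such that $s+T-t\le b$ on the support of $v$. In particular,
  $s\le b$ and $t\ge T-b>0$ there. Thus $v$, transported by $\Phi_g$ and
  extended by zero, is smooth on $[0,T]\times M$ and vanishes near $t=0$. Its
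  boundary value is $F_k$, because $a_g(y,0)=1$.

  We have $(\p_t^2-\p_s^2)X=0$, and, uniformly in $(t,y,s)$,
  \[
    \p_sX=-ik^2X+\O(1),\qquad
    \Delta_h(a_gX)=-k^2|\eta|_h^2\,a_gX+\O(k).
  \]
  Hence \eqref{laplace} gives
  \[
    \Box v=k^2\Big(2i\,\p_sa_g+i\,\frac{\p_sJ}{J}\,a_g+|\eta|_h^2\,a_g\Big)X+\O(k).
  \]
  The bracket vanishes, since
  $\p_sa_g=\frac12\big(-\p_sJ/J+i|\eta|_h^2\big)a_g$ by \eqref{amplitude}.
  So $\Box v=\O(k)$, and \eqref{energy} applied to $w=u^{F_k}-v$ yields
  $\norm{\p_tw(T)}_{L^2(M)}=\O(k)$. Dividing by $ik^2$, we obtain
  \[
    u^{f_k}(T)=\frac{\p_tu^{F_k}(T)}{ik^2}
    =\frac{\p_tv(T)}{ik^2}+\O(k^{-1})
    =a_g\chi_k+\O(k^{-1})\quad\text{in }L^2(M).
  \]
  On the compact set $\supp\chi$ the Riemannian volume is comparable with
  $dy\,ds$, and the claim follows.
\end{proof}

\section{Separation of two metric tensors}

The next estimate needs no closeness of the metrics and no observability.

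\begin{proposition}\label{prop:gap}
  Let $g$ and $\tilde g$ be admissible, and let $p=(y,s)\in\Gamma\times[0,r_0)$
  satisfy $s\le T$. If $\Phi_{\tilde g}^*\tilde g\ne\Phi_g^*g$ at $p$, then
  \begin{equation}\label{gap}
    \norm{L_{\tilde g}-L_g}\ge\rho_g(p)+\rho_{\tilde g}(p).
  \end{equation}
\end{proposition}

\begin{proof}
  Let $V$ be a coordinate neighbourhood of $y$. We apply Lemma \ref{lem:wave} to
  both metrics, with the same sources $f_k$. As $|\chi_k|=|\chi|$, letting
  $k\to\infty$ gives
  \[
    \norm{(a_{\tilde g}-a_g)\chi}_{L^2}\le\norm{L_{\tilde g}-L_g}\norm{\chi}_{L^2}.
  \]
  Since $\chi$ is arbitrary and the amplitudes are continuous, it follows that
  \begin{equation}\label{pointwise}
    \big|\rho_{\tilde g}e^{i\theta_{\tilde g}}-\rho_ge^{i\theta_g}\big|
    \le\norm{L_{\tilde g}-L_g}
    \quad\text{on }V\times(0,s_0),\text{ for every }\eta\in\R^{n-1}.
  \end{equation}

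  Write $\Phi_{\tilde g}^*\tilde g=ds^2+\tilde h$, and choose $\eta$ with
  $|\eta|_{\tilde h}\ne|\eta|_h$ at $p$. Then
  $\p_s(\theta_{\tilde g}-\theta_g)(p)\ne0$, so there are points
  $q\in V\times(0,s_0)$ arbitrarily close to $p$ with
  $\theta_{\tilde g}(q)\ne\theta_g(q)$. The phases are quadratic in $\eta$. For
  each such $q$ we may therefore rescale $\eta$ so that
  $\theta_{\tilde g}(q)-\theta_g(q)=\pm\pi$. The left-hand side of
  \eqref{pointwise} at $q$ is then $\rho_{\tilde g}(q)+\rho_g(q)$. Let $q\to p$.
\end{proof}

\section{Stability of the recovery from internal data}

Let $\Omega\subset M$ be open, and let $\mathcal G$ be a family of admissible
metrics satisfying
\begin{equation}\label{cover}
  \overline\Omega\subset\Phi_{\tilde g}(\Gamma\times[0,r_0)),
  \qquad\tilde g\in\mathcal G.
\end{equation}

We first dispose of the isotropic case $g=c^{-2}dx^2$, which is independent of
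the rest of the paper. The data in \cite{dHKO} are then given by the operator
$H_c\phi=\phi\circ\Phi_g$, acting on the Euclidean harmonic functions $\phi$.

\begin{theorem}\label{th:iso}
  Let $g=c^{-2}dx^2$ and $\tilde g=\tilde c^{-2}dx^2$ belong to $\mathcal G$, and
  suppose that $\norm{\tilde c-c}_{C(M)}\le1$. Then, with $C$ independent of
  $\tilde c$,
  \[
    \norm{\tilde c^2-c^2}_{C(\Omega)}
    \le C\norm{H_{\tilde c}-H_c}_{C^1(M)\to C^1(\Gamma\times[0,r_0))}.
  \]
\end{theorem}

\begin{proof}
  As in \cite{dHKO}, we use two observations. The Cartesian coordinates are
  harmonic, so the right-hand side bounds $\norm{\Phi_{\tilde g}-\Phi_g}_{C^1}$.
  The geodesics have unit speed, so $c\circ\Phi_g=|\p_s\Phi_g|$ in the Euclidean
  norm, and likewise for $\tilde c$. Now let $x=\Phi_{\tilde g}(p)\in\Omega$.
  Adding and subtracting $c(\Phi_g(p))$ gives
  \[
    |\tilde c(x)-c(x)|\le|\p_s\Phi_{\tilde g}(p)-\p_s\Phi_g(p)|
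    +\operatorname{Lip}(c)\,|\Phi_{\tilde g}(p)-\Phi_g(p)|.
  \]
  It remains to multiply by the bounded function $\tilde c+c$.
\end{proof}

We turn to the anisotropic case, and recall the hypothesis made in \cite{dHKO}.

\begin{definition}
  \emph{Stable observability} holds for $\Omega$ and $\mathcal G$, from $\Gamma$
  in time $T$, if there is $C_0>0$ with the following property. For every metric
  in $\mathcal G$ and every $\phi\in L^2(\Omega)$, the solution of
  \[
    \Box w=0,\qquad w|_{x\in\p M}=0,\qquad w|_{t=T}=0,\quad\p_tw|_{t=T}=\phi
  \]
  satisfies
  $\norm{\phi}_{L^2(\Omega)}\le C_0\norm{\p_\nu w}_{L^2((0,T)\times\Gamma)}$.
\end{definition}

The norm used there for the data is
\begin{equation}\label{starnorm}
  \norm{L}_*=\norm{L}_{L^2((0,T)\times\Gamma)\to L^2(\Sigma)}
  +\norm{L\circ\p_t^2}_{L^2((0,T)\times\Gamma)\to H^{-2}(\Sigma)},
\end{equation}
see Remark \ref{rem:misprint} regarding the set $\Sigma$. Inequality
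\eqref{original} below is the theorem of de Hoop, Kepley and Oksanen. The last
two assertions strengthen it.

\begin{theorem}\label{th:main}
  Let $\mathcal G$ satisfy \eqref{cover}, let $g\in\mathcal G$, and assume stable
  observability for $\Omega$ and $\mathcal G$ from $\Gamma$ in time $T$. Then
  there are $\epsilon,C>0$ such that every $\tilde g\in\mathcal G$ with
  $\norm{\tilde g-g}_{C^2(M)}\le\epsilon$ satisfies
  \begin{equation}\label{original}
    \norm{\Psi^*\tilde g-g}_{H^{-2}(\Omega)}\le C\norm{L_{\tilde g}-L_g}_*,
    \qquad\Psi=\Phi_{\tilde g}\circ\Phi_g^{-1}.
  \end{equation}
  In fact,
  \begin{equation}\label{strong}
    \norm{\Psi^*\tilde g-g}_{L^\infty(\Omega)}\le C\norm{L_{\tilde g}-L_g}.
  \end{equation}
  Both estimates remain valid if stable observability is replaced by the weaker
  condition
  \begin{equation}\label{reach}
    d(x,\Gamma)\le T,\qquad x\in\Omega.
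  \end{equation}
\end{theorem}

\begin{proof}
  Observability for $g$ implies \eqref{reach}. Otherwise there is a nonzero
  $\phi\in C_0^\infty(\Omega)$ supported at a distance greater than $T$ from
  $\Gamma$, and then $\p_\nu w=0$ on $(0,T)\times\Gamma$ by finite speed of
  propagation. Moreover, \eqref{strong} implies \eqref{original}, because
  $L^\infty(\Omega)$ embeds continuously in $H^{-2}(\Omega)$. So it suffices to
  deduce \eqref{strong} from \eqref{reach}.

  The set $K=\Phi_g^{-1}(\overline\Omega)$ is compact by \eqref{cover}. Hence
  $\kappa=\min_K\rho_g$ is positive, and $D\Phi_g^{-1}$ is bounded on
  $\overline\Omega$. Take $\epsilon$ so small that $\tilde g\ge g/2$. The
  Christoffel symbols of $\tilde g$ and its unit normal are then bounded in
  $C^1$, and its unit speed geodesics have bounded Euclidean velocity, uniformly
  in $\tilde g$. Differentiating the geodesic equation in $y$ gives a linear
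  system of ordinary differential equations for $\p_y\Phi_{\tilde g}$, with
  uniformly bounded coefficients and initial data. By Gronwall's inequality,
  $D\Phi_{\tilde g}$ is uniformly bounded on $K$. Thus there is $B$, independent
  of $\tilde g$, such that $|\Psi^*\tilde g-g|\le B$ on $\Omega$.

  If $\Psi^*\tilde g=g$ on $\Omega$, there is nothing to prove. If not, then
  $\Phi_{\tilde g}^*\tilde g\ne\Phi_g^*g$ at some $(y,s)\in\Phi_g^{-1}(\Omega)$,
  and $s\le T$ by \eqref{reach}. Proposition \ref{prop:gap} gives
  $\norm{L_{\tilde g}-L_g}\ge\kappa$, and therefore
  \[
    \norm{\Psi^*\tilde g-g}_{L^\infty(\Omega)}\le B
    \le\frac B\kappa\norm{L_{\tilde g}-L_g}.\qedhere
  \]
\end{proof}

The proof shows that $\norm{L_{\tilde g}-L_g}<\kappa$ already forces
$\Psi^*\tilde g=g$ on $\Omega$. As in \cite{BZ,SUV}, the stability reflects the
strength of the operator norm, which tests arbitrarily high frequencies. It
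gives no information on band-limited data. We close with two remarks on the
formulation of the theorem.

\begin{remark}\label{rem:measures}
  Suppose that the $L^2$ norms are defined by $m_0(y)\,dt\,dy$ and
  $m(y,s)\,dy\,ds$, with $m_0$ and $m$ continuous and positive on $\Gamma$ and
  $\Gamma\times[0,r_0)$. Then the left-hand side of \eqref{pointwise} and the
  right-hand side of \eqref{gap} are multiplied by $(m/m_0)^{1/2}$, and only the
  value of $\kappa$ changes. For the Riemannian measures of $g$ this factor is
  $1/\rho_g$, so one can take $\kappa=1$.
\end{remark}

\begin{remark}\label{rem:misprint}
  In the arXiv version of \cite{dHKO}, the norm \eqref{starnorm} is printed with
  $\Gamma\times(0,\epsilon)$ in place of $\Sigma$, whereas the proof given there
  uses $\Sigma$. We have followed the proof, since the estimate is false for a
  collar of small width $\epsilon$.

  To see this, let $(M,g)$ be the Euclidean unit disc, $\Gamma=\p M$, $r_0=1$,
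  $T=3/2$ and $\Omega=\{1/16<|x|<1/8\}$. In polar coordinates let
  $\tilde g=dr^2+(r+\beta(r))^2d\vartheta^2$, where
  $\beta\in C_0^\infty(1/16,1/8)$ is nonzero and as small as we like. Then
  $\Psi$ is the identity and $\tilde g\ne g$ in $\Omega$. A wave from the
  boundary needs time $7/8$ to reach $\Omega$, so at time $T$ the waves for the
  two metrics agree for $|x|>3/4$. Thus $L_{\tilde g}f=L_gf$ on
  $\Gamma\times(0,1/4)$ for all $f$.

  Yet $\mathcal G=\{g,\tilde g\}$ is stably observable. Indeed, if $\p M$ is
  strictly convex and all geodesics have length less than $T'$, then the energy
  of a solution of $\Box w=0$, $w|_{x\in\p M}=0$, is at most
  $C\norm{\p_\nu w}^2_{L^2((0,T')\times\p M)}$, by \cite{BLR}. For small $\beta$
  this applies with $T'=3=2T$ to the odd extension of $w$ across $t=T$.
\end{remark}

\end{document}
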